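\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\DeclareMathOperator{\cdim}{CAT(0)\text{-}dim}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\tX}{\widetilde X}

\title{The CAT(0) dimension of elementary amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the CAT(0) dimension of every countable elementary amenable group. If the Hirsch length is $h$, the answer is $h+1$, unless the group is virtually $\Z^h$. For finite $h$ the value $h+1$ is attained on a proper CAT($-1$) space. There is a similar formula for extensions of cocompact groups of isometries of Hadamard manifolds by such groups.

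The lower bound comes from a theorem about arbitrary groups: if a group acts properly on a CAT(0) space whose dimension is the rational homological dimension of the group, then its amenable radical is finitely generated and virtually abelian.

These results answer the six numbered questions of Fujiwara, Shioya and Yamagata. In particular, there is a finitely generated metabelian group of cohomological dimension $3$, not virtually abelian, which acts properly on a proper CAT($-1$) space of dimension $3$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let a discrete group $G$ act by isometries on a metric space $X$. The action is {\it proper at} $x$ if $\{g \mid d(x,gx)<r\}$ is finite for some $r>0$, and it is {\it proper} if this holds at every point. The space $X$ is {\it proper} if its closed balls are compact. In that case, properness at one point implies that the set above is finite for all $x$ and $r$. The {\it CAT(0) dimension} $\cdim G\le\infty$ is the least covering dimension of a CAT(0) space on which $G$ acts properly. Nothing else is required of the space or of the action. In particular, parabolic isometries are allowed.

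Brady--Crisp \cite{BC} and Bridson \cite{Br} found groups of geometric dimension $2$ whose proper semi-simple actions need dimension $3$. Fujiwara, Shioya and Yamagata \cite{FSY} began the study of the unrestricted invariant, and amenable groups are their main test case. An amenable group which acts properly and cocompactly on a proper CAT(0) space is virtually abelian \cite{AB}, but many others act once parabolic isometries are admitted. It is shown in \cite{FSY} that the Heisenberg group needs dimension $4$ among proper spaces. The same paper gives actions of the solvable Baumslag--Solitar groups in dimension $3$ and of a torus bundle group in dimension $4$, and asks whether any of these dimensions can be lowered. It also poses the following general question, in which $\cd$ is the cohomological dimension.

\begin{question}[{\cite[Question 5.5]{FSY}}]\label{q}
Must an amenable group $G$ be virtually abelian if it acts properly on a proper CAT(0) space of finite dimension equal to $\cd G$?
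\end{question}

Recall that the {\it elementary amenable} groups are those obtained from finite and abelian groups by extensions and directed unions. Our main result determines the CAT(0) dimension of all the countable ones.

\begin{thm}\label{main}
Let $G$ be a countable elementary amenable group of Hirsch length $h\le\infty$. Then
$$\cdim G=\begin{cases} h &\text{if $G$ is virtually $\Z^h$, $h<\infty$,}\\ h+1&\text{otherwise.}\end{cases}$$
If $h<\infty$, then $G$ acts properly on a proper $\mathrm{CAT}(-1)$ space of dimension at most $h+1$.
\end{thm}

The group need not be finitely generated, linear, or virtually torsion-free. For instance, every countable (locally finite)-by-cyclic group acts properly on a proper CAT($-1$) space of dimension at most $2$.

The upper bound was known for fundamental groups of infranilmanifolds, by Belegradek--Kapovitch \cite{BeK}, and for some other closed manifolds, including $3$-dimensional Sol manifolds \cite{FSY,Ph,Be}. These results put a metric on the product of the manifold with a line. For general $G$, Flores and Nucinkis \cite{FN} showed that there is a classifying space for proper actions of dimension at most $h+1$, with no condition on curvature. The usual CAT(0) spaces for solvable linear groups are products of symmetric spaces and buildings, and their dimension is in general larger than $h+1$.

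Theorem \ref{main} is a special case of a result on extensions. Call a normal subgroup $A$ {\it Euclidean in $G$} if $G$ has an isometric action on some Euclidean space $\E^j$ whose restriction to $A$ is proper and cocompact. Then $A$ is virtually $\Z^j$. Consider the following condition.
\begin{itemize}
\item[($*$)] $G$ is countable, $A$ is an elementary amenable normal subgroup of finite Hirsch length $h$, and $G/A$ acts properly and cocompactly by isometries on a Hadamard manifold $Z$ of dimension $d\ge0$.
\end{itemize}

\begin{proclaim}{Theorem \ref{ext}.}
Assume $(*)$. Then $G$ acts properly on a proper $\mathrm{CAT}(-1)$ space of dimension at most $d+h+1$. The CAT(0) dimension of $G$ is $d+h$ if $A$ is Euclidean in $G$, and is $d+h+1$ otherwise.
\end{proclaim}

The lower bound is a consequence of the next theorem, where $G$ is arbitrary.

\begin{proclaim}{Theorem \ref{rigid}.}
Let $G$ act properly on a $\mathrm{CAT}(0)$ space $X$ of dimension at most $n<\infty$. Then $H_k(G;\cM)=0$ for all $k>n$ and all $\Q G$-modules $\cM$. If $H_n(G;\cM)\ne0$ for some $\cM$, then every amenable normal subgroup $A$ is Euclidean in $G$. If in addition $X$ is complete, then $A$ acts by semi-simple isometries.
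\end{proclaim}

When $X$ is proper and $G$ is finitely generated, torsion-free and nilpotent, this is \cite[Proposition 5.1, Theorem 5.3]{FSY}. For lattices of proper cocompact CAT(0) spaces, the amenable radical was described by Caprace and Monod \cite{CM}. In Theorem \ref{rigid}, a homology class of top degree takes the place of finite covolume.

The two bounds together show that the answer to Question \ref{q} is no, and they locate the counterexamples. A torsion-free elementary amenable group of finite Hirsch length acts properly in dimension $\cd G$ exactly when it is virtually abelian or is {\it not} of type FP (Corollary \ref{solv}). The other five numbered questions of \cite{FSY} also have negative answers; see Section \ref{app}. For amenable groups which are not elementary we prove only Theorem \ref{rigid}.

The proofs go as follows. A class of top degree has a support which is compact modulo $G$. We observe in Section \ref{cycles} that the flow towards a fixed point at infinity must preserve this support. This allows us to split off a line in the limit without losing properness. For the upper bound, we first construct an action of $G$ on a negatively curved cusp of the right dimension (Section \ref{cusps}). This action is usually far from proper. We repair it by splitting the cusp into sheets along infinitely many almost horizontal convex walls (Section \ref{gluing}). This keeps the dimension and the upper curvature bound. It is the main new construction of the paper.

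\section{CAT(0) spaces and amenable groups}

All actions on metric spaces are by isometries, and $\dim$ is the covering dimension. Our reference for CAT(0) geometry is \cite{BH}.

\subsection{Dimension}
For a complete CAT(0) space $Y$, write $\dim_K Y\le n$ if $H_k(U,V;\Z)=0$ for all $k>n$ and all open sets $V\subset U\subset Y$. This is Kleiner's geometric dimension \cite[Theorem A]{Kl}. The bound passes to closed convex subsets and to ultralimits; see \cite[Section 2.1]{CL}.

\begin{lem}\label{completion}
If a $\mathrm{CAT}(0)$ space $X$ has $\dim X\le n$, then its completion $Y$ has $\dim_KY\le n$.
\end{lem}

\begin{proof}
Take a relative cycle of an open pair $(U,V)$ in $Y$. Subdivide it, move its vertices slightly into $X$, and replace its simplices by iterated geodesic cones. The new cycle is homologous to the old one and lies in a compact pair $(K,K_0)\subset (U,V)$ with $K\subset X$. Map $K$ to the nerve of a fine open cover of order at most $n+1$, and map the nerve back to $X$ by geodesic coning. The composition is close to the inclusion, so it is homotopic to it as a map to $(U,V)$. It factors through a simplicial pair of dimension at most $n$.
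\end{proof}

\subsection{Minimal actions}
An action is {\it minimal} if there is no invariant closed convex subset other than the empty set and the whole space. The maximal Euclidean factor of a complete CAT(0) space of finite dimension gives a splitting preserved by all isometries \cite[II.6.15]{BH}.

\begin{thm}[Caprace--Lytchak {\cite[Proposition 1.8, Corollary 1.10]{CL}}]\label{CL}
Let $G$ act on a complete $\mathrm{CAT}(0)$ space $Y$ with $\dim_KY<\infty$, with no fixed point in the ideal boundary $Y(\infty)$. Then $G$ acts minimally on some non-empty closed convex subset $Y_0$. If $Y_0$ has no non-trivial Euclidean factor, then every amenable normal subgroup of $G$ acts trivially on $Y_0$.
\end{thm}

\subsection{Hirsch length}
An elementary amenable group has {\it Hirsch length} $h<\infty$ if it has a finite subnormal series with $h$ infinite cyclic factors, all other factors being locally finite. If there is no such series, its Hirsch length and its homological dimension over $\Q$ are both infinite; see \cite{BK}.

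\begin{thm}[Hillman--Linnell \cite{HL}, Wehrfritz \cite{We}]\label{HL}
An elementary amenable group $A$ of finite Hirsch length has characteristic subgroups $T\subset N\subset H$ such that $T$ is locally finite, $N/T$ is torsion-free and nilpotent, $H/N$ is free abelian of finite rank, and $A/H$ is finite.
\end{thm}

The following computation is standard.

\begin{lem}\label{hd}
Under $(*)$, we have $H_{d+h}(G;\cM)\ne0$ for some $\Q G$-module $\cM$.
\end{lem}

\begin{proof}
Refine the series of Theorem \ref{HL} by the upper central series of $N/T$. This gives subgroups $1=A_0\subset\dots\subset A_s=A$, normal in $G$, with each factor locally finite or torsion-free abelian. Put $V_i=0$ in the first case and $V_i=(A_i/A_{i-1})\otimes\Q$ in the second. The numbers $r_i=\dim V_i$ add up to $h$.

With coefficients in modules over $\Q$, the homology of $A_i/A_{i-1}$ vanishes above degree $r_i$. In degree $r_i$, with trivial coefficients, it is $\Lambda^{r_i}V_i$. The homology of $G/A$ vanishes above degree $d$, and $H_d(G/A;\mathcal O)=\Q$ for the orientation module $\mathcal O$ of $Z$. Let $\cM=\mathcal O\otimes\bigotimes_i(\Lambda^{r_i}V_i)^*$. Since $A_i$ acts trivially on $V_j$ for $j\ge i$, the top corners of the successive Lyndon--Hochschild--Serre spectral sequences give $H_{d+h}(G;\cM)=H_d(G/A;\mathcal O)$.
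\end{proof}

\section{Top-dimensional cycles}\label{cycles}

\subsection{Supports}
Supports of top-dimensional classes are a familiar tool in CAT(0) geometry \cite{BKS,Hu,LS}. We need an equivariant version.

Fix a group $G$ and a $\Q G$-module $\cM$. If $G$ acts on a space $U$ with finite stabilizers, the rational singular chain groups $C_*(U)$ are projective $\Q G$-modules. Let $H_*^G(U)$ be the homology of $C_*(U)\otimes_G\cM$, and similarly for pairs. This theory is invariant under equivariant homotopies, and it has excision and Mayer--Vietoris sequences for invariant open sets. There is a natural map $H^G_*(U)\to H_*(G;\cM)$, which is an isomorphism when $U$ is contractible.

Let $G$ act on a complete CAT(0) space $Y$ with $\dim_KY\le n$. Let $P=P(Y)$ be the set of points at which the action is proper. It is open and invariant, the orbits of its points are closed in $Y$, and $P/G$ is a metric space. A class in $H_n^G(P)$ is {\it carried} by an invariant subset $V$ if it comes from $H^G_n(V)$.

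\begin{lem}\label{vanish}
For invariant open sets $V\subset U\subset P$ and $k>n$, we have $H_k^G(U,V)=0$. If a class in $H^G_n(P)$ is carried by two invariant open sets, then it is carried by their intersection.
\end{lem}

\begin{proof}
Each $x\in U$ is the center of an open ball $O\subset U$ with $gO\cap O=\emptyset$ for all $g$ outside the finite stabilizer $G_x$. For an invariant open set $V'\subset U$, excision gives
$$H_k^G(V'\cup GO,V')=H_k(O,O\cap V';\Q)\otimes_{G_x}\cM=0 .$$
Any given chain lies in the union of finitely many sets $GO$. Adding these to $V$ one at a time, and using the exact sequences of triples, proves the first claim. It follows by Mayer--Vietoris that $H_n^G(P,V_1\cap V_2)$ injects into $H^G_n(P,V_1)\oplus H^G_n(P,V_2)$, which is the second claim.
\end{proof}

Let $0\ne\alpha\in H_n^G(P)$. Its {\it support} $S$ is the set of $x\in P$ such that $P\setminus Gx$ does not carry $\alpha$.

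\begin{lem}\label{support}
\begin{enumerate}
\item $S/G$ is compact and non-empty, and every invariant open neighborhood of $S$ in $P$ carries $\alpha$.
\item There is $\delta>0$ such that $\phi(S)=S$ for every equivariant $1$-Lipschitz map $\phi:Y\to Y$ which moves the points of $S$ by at most $\delta$.
\item $S$ is contained in every non-empty invariant closed convex subset of $Y$.
\item Every central element of $G$ is semi-simple on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A cycle representing $\alpha$ lies in $GK$ for some compact $K\subset P$, and then $S\subset GK$. If a cycle misses $Gx$, it misses a metric neighborhood of $Gx$. So $S$ is closed in $P$, and $S/G$ is compact.

Let $W\supset S$ be invariant and open. Cover $K\setminus W$ by finitely many open balls $B(x_i,r_i)$ such that each $V_i=\{y\in P\mid d(y,Gx_i)>r_i\}$ carries $\alpha$. The set $V_0=P\cap(W\cup\bigcup_iGB(x_i,r_i))$ contains $GK$, so it carries $\alpha$. By Lemma \ref{vanish}, so does $V_0\cap\bigcap_i V_i\subset W$. If $S$ were empty, we could take $W=\emptyset$ and obtain $\alpha=0$.

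(2) Choose $\delta$ so that the $2\delta$-neighborhood of $S$ lies in $P$. Let $U$ be the open $\delta/4$-neighborhood of $S$. The geodesic homotopy from the inclusion of $U$ to $\phi|U$ is equivariant and stays in $P$. Suppose $x\in S\setminus\phi(S)$. Then $U\setminus\phi^{-1}(Gx)$ is an invariant open neighborhood of $S$, so it carries $\alpha$. Applying $\phi$, we find that $P\setminus Gx$ carries $\alpha$, a contradiction. Thus $S\subset\phi(S)$.

Let $\bar\phi:S/G\to P/G$ be the induced $1$-Lipschitz map, and choose any map $\psi:S/G\to S/G$ with $\bar\phi\psi=\mathrm{id}$. Then $\psi$ does not decrease distances. Such a self-map of a compact metric space is onto \cite[Section 1.6]{BBI}. Hence $\bar\phi(S/G)=\bar\phi\psi(S/G)=S/G$.

(3) Let $C$ be such a subset. Let $\phi$ move each point a small fraction $\epsilon$ of the way to its nearest point in $C$. This map is $1$-Lipschitz by convexity of the metric, so $\phi(S)=S$. It multiplies $d(\cdot,C)$ by $1-\epsilon$. Hence the maximum of $d(\cdot,C)$ on $S$ is zero.

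(4) Let $z$ be central. Let $\phi$ move each $x$ a small fraction $\epsilon$ of the way to $zx$. Again $\phi(S)=S$. Choose $x_1\in S$ at which the displacement of $z$ is maximal on $S$, and write $x_1=\phi(x)$ with $x\in S$. Then
$$d(x_1,zx_1)\le d(x_1,zx)+d(zx,zx_1)=d(x,zx)\le d(x_1,zx_1).$$
So $zx\in[x_1,zx_1]$. Either $z$ fixes $x$, or $\bigcup_mz^m[x,zx]$ is a local geodesic and therefore an axis of $z$.
\end{proof}

\subsection{Amenable normal subgroups}

\begin{thm}\label{rigid}
Let $G$ act properly on a $\mathrm{CAT}(0)$ space $X$ of dimension at most $n<\infty$. Then $H_k(G;\cM)=0$ for all $k>n$ and all $\Q G$-modules $\cM$. If $H_n(G;\cM)\ne0$ for some $\cM$, then every amenable normal subgroup $A$ is Euclidean in $G$. If in addition $X$ is complete, then $A$ acts by semi-simple isometries.
\end{thm}

\begin{proof}
Let $\hat X$ be the completion. The isomorphism $H^G_k(X)\to H_k(G;\cM)$ factors through $H^G_k(P(\hat X))$. So the first claim follows from Lemmas \ref{completion} and \ref{vanish}.

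Suppose $H_n(G;\cM)\ne0$. Call an action on a complete CAT(0) space $Y$ with $\dim_KY\le n$ {\it essential} if some $\alpha\in H_n^G(P(Y))$ has non-zero image in $H_n(G;\cM)$. The action on $\hat X$ is essential. Lemma \ref{support}(1) has the following consequence.
\begin{itemize}
\item[($\dagger$)] Let $S$ be the support of such a class $\alpha$. If $Y'$ is a complete CAT(0) space with $\dim_KY'\le n$, and $\theta:Y\to Y'$ is continuous and equivariant with $\theta(S)\subset P(Y')$, then the action on $Y'$ is essential.
\end{itemize}
Indeed, $P(Y)\cap\theta^{-1}(P(Y'))$ carries $\alpha$, and we can push the class forward.

Among all essential actions on products $Y\times\E^k$ which preserve the decomposition, choose one with $k$ maximal. This is possible since $k\le n$. Let $S$ be the support of a class $\alpha$ as above.

\medskip\noindent{\bf Claim.} $G$ fixes no point of $Y(\infty)$.

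Suppose it fixes $\xi$. Let $\phi_s$ move each point of $Y$ a distance $s$ along its ray to $\xi$, and extend $\phi_s$ by the identity on $\E^k$. These maps are equivariant and $1$-Lipschitz, and they form a semigroup. By Lemma \ref{support}(2), $\phi_s(S)=S$ for small $s$, hence for all $s\ge0$.

Fix $y_0\in Y$ and form the ultralimit $Y_\omega=\lim_\omega(Y,\phi_my_0)$ over $m\in\mathbb N$. The group acts on $Y_\omega$, because $d(\phi_my_0,g\phi_my_0)\le d(y_0,gy_0)$. Each $y\in Y$ defines a line $\ell_y(s)=(\phi_{m+s}y)_m$, $s\in\R$, in $Y_\omega$. These lines are parallel, and $g\ell_y=\ell_{gy}$. So the union of all lines parallel to them is an invariant closed convex subset $Y'\times\R$, and $G$ preserves this decomposition \cite[II.2.14]{BH}. We have $\dim_K(Y'\times\R\times\E^k)\le n$. The map
$$\theta:Y\times\E^k\to Y'\times\R\times\E^k,\qquad \theta(y,v)=(\ell_y(0),v),$$
is equivariant and $1$-Lipschitz.

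Since $S/G$ is compact, there are $r>0$ and $b<\infty$ such that each point of $S$ is moved less than $r$ by at most $b$ elements of $G$. Let $x\in S$. If $d(\theta x,g\theta x)<r$, then $d(\phi_mx,g\phi_mx)<r$ for all large $m$, since this distance is non-increasing in $m$. As $\phi_mx\in S$, there are at most $b$ such $g$. So the action is proper at $\theta x$. By ($\dagger$) we have an essential action on $Y'\times\E^{k+1}$, contrary to the choice of $k$. This proves the claim.

\medskip
Let $Y_0\subset Y$ be given by Theorem \ref{CL}. By Lemma \ref{support}(3), $S\subset Y_0\times\E^k$. Applying ($\dagger$) to the nearest point projection shows that the action on $Y_0\times\E^k$ is essential. By maximality of $k$, the space $Y_0$ has no non-trivial Euclidean factor. So $A$ acts trivially on $Y_0$. An essential action is proper at some point, and therefore $A$ acts properly on $\E^k$.

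By Bieberbach's theorem, $A$ has a characteristic subgroup $A_0\cong\Z^j$ of finite index. By the flat torus theorem \cite[II.7.1]{BH}, the minimal set of $A_0$ in $\E^k$ is a product $\E^{k-j}\times\E^j$, the group $G$ preserves this set and its decomposition, and $A_0$ acts on $\E^j$ as a lattice of translations. Thus $A$ is Euclidean in $G$.

The linear parts of the action of $G$ on $\E^j$ preserve a lattice. So the centralizer $G_0$ of $A_0$ has finite index in $G$, and $H_n(G_0;\cM)\ne0$ by transfer. If $X$ is complete, Lemma \ref{support}(4) for $G_0$ shows that $A_0$ acts on $X$ by semi-simple isometries. Each element of $A$ has a positive power in $A_0$, so it is semi-simple too \cite[II.6.7, II.6.8]{BH}.
\end{proof}

\section{Gluing along convex sets}\label{gluing}

\subsection{Caps and sheets}
Let $B$ be a CAT($-1$) space. A family $\cD$ of open subsets of $B$ is a {\it system of caps} if for each $D\in\cD$ there is a $1$-Lipschitz retraction $r_D:B\to B\setminus D$ such that
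$$r_D(B\setminus D')\subset B\setminus D'\qquad\text{for all } D'\in\cD .$$
Geodesics are unique, so the image of a $1$-Lipschitz retraction is closed and convex. If we add to $\cD$ all finite unions of its members, we still have a system of caps: for a union, compose the retractions. We call $\cD$ {\it exhaustive} if it contains an increasing sequence of bounded sets with union $B$.

Assume that $B$ is complete. Let $(D_i)_{i\in I}$ be a countable family of members of $\cD$, with repetitions allowed. For each $i$ let $Y_i$ be a countable set of {\it labels} with a base point $y_i^0$. Let $\tX$ be the set of pairs $p=(x,y)$, where $x\in B$, and $y$ assigns a label $y_i\in Y_i$ to every $i$ with $x\in D_i$. We require that $y_i=y_i^0$ for all but finitely many $i$. Write $\pi(p)=x$. For $p=(x,y)$ and $p'=(x',y')$, put
$$\Delta(p,p')=\{i\mid x,x'\in D_i,\ y_i\ne y_i'\}.$$
This set is finite. Call a path in $B$ from $x$ to $x'$ {\it admissible} if it meets $B\setminus D_i$ for every $i\in\Delta(p,p')$. Let $d(p,p')$ be the infimum of the lengths of admissible paths.

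A concatenation of admissible paths is admissible, and each $D_i$ is open, so $d$ is a metric. If $d(p,p')<d(x,B\setminus D_i)$, then $y_i'$ is defined and equals $y_i$. In particular, $y_i$ is locally constant on $\pi^{-1}(D_i)$.

For $D\in\cD$, put $\tilde r_D(x,y)=(r_Dx,y)$, where we forget the labels $y_i$ with $r_Dx\notin D_i$. This makes sense, since $r_Dx\in D_i$ implies $x\in D_i$. The map $r_D$ takes admissible paths to admissible paths. Hence $\tilde r_D$ is a $1$-Lipschitz retraction of $\tX$ onto $\pi^{-1}(B\setminus D)$.

The next lemma iterates Reshetnyak's gluing theorem, a technique also used for billiards in \cite{BFK}. The retractions ensure that every gluing takes place along a convex set.

\begin{lem}\label{sheets}
\begin{enumerate}
\item $\tX$ is a $\mathrm{CAT}(-1)$ space, possibly incomplete, and $\dim\tX\le\dim B$.
\item Let $D\in\cD$, and let $W$ be open and closed in $\pi^{-1}(D)$. The map $r_W$ which equals $\tilde r_D$ on $W$ and is the identity elsewhere is a $1$-Lipschitz retraction onto $\tX\setminus W$. In particular, $\tX\setminus W$ is closed and convex.
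\end{enumerate}
\end{lem}

\begin{proof}
(1) Enumerate $I$, and let $\tX_m$ be the space made from the first $m$ indices. Assigning base labels to the other indices embeds $\tX_m$ isometrically in $\tX$, and $\tX$ is the increasing union of these subspaces. So it is enough to show that each $\tX_m$ is complete and CAT($-1$). We use induction, starting with $\tX_0=B$.

The set $\Omega=\pi^{-1}(B\setminus D_{m+1})\subset\tX_m$ is the image of a $1$-Lipschitz retraction, so it is closed and convex. As a set, $\tX_{m+1}$ consists of copies of $\tX_m$, indexed by $Y_{m+1}$ and identified along $\Omega$. Each copy is isometrically embedded. We check that for $p,p'$ outside $\Omega$ and in different copies,
$$d(p,p')=\inf_{z\in\Omega}\,\bigl(d(p,z)+d(z,p')\bigr).$$
An admissible path for $(p,p')$ passes through a point $x''\notin D_{m+1}$, which cuts it in two. Define $z\in\Omega$ over $x''$ as follows. Put $z_i=y_i$ if the first part stays in $D_i$. Otherwise put $z_i=y'_i$ if the second part stays in $D_i$. Choose the remaining labels arbitrarily. If both parts stay in $D_i$, then $y_i=y_i'$ by admissibility. So the two parts are admissible for $(p,z)$ and $(z,p')$. This proves the inequality $\ge$, and the reverse one is the triangle inequality. Thus $\tX_{m+1}$ has the gluing metric. It is complete, and it is CAT($-1$) by \cite[II.11.3]{BH}.

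Choose labels for all $i\in I$, almost all of them base labels, and let $x$ vary. This gives an isometric copy of $B$ in $\tX$, called a {\it sheet}. Sheets are complete, hence closed, and countably many of them cover $\tX$. The countable sum theorem gives the bound on the dimension.

(2) The boundary of the open set $W$ lies in $\pi^{-1}(B\setminus D)$, where $\tilde r_D$ is the identity. A geodesic from $p\in W$ to $p'\notin W$ contains a boundary point $z$. Hence $d(\tilde r_Dp,p')\le d(p,z)+d(z,p')=d(p,p')$. The other cases are clear.
\end{proof}

\subsection{Making an action proper}

\begin{prop}\label{resolve}
Let a countable group $G$ act on a proper $\mathrm{CAT}(-1)$ space $B$ with a $G$-invariant system of caps $\cD$. Let $N$ be a normal subgroup, and put $Q=G/N$. Assume the following.
\begin{itemize}
\item[(a)] $\cD$ contains $N$-invariant sets $C_1\subset C_2\subset\cdots$ with union $B$, such that $\{q\in Q\mid qC_j\cap C_j\ne\emptyset\}$ is finite for each $j$.
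\item[(b)] $N$ has a finitely generated subgroup $N_0$ which acts properly on $B$ and has finite index in every finitely generated subgroup of $N$ containing it.
\end{itemize}
Then $G$ acts properly on a proper $\mathrm{CAT}(-1)$ space $X$ with $\dim X\le\dim B$. If $\cD$ is exhaustive, then $X$ has a $G$-invariant exhaustive system of caps.
\end{prop}

\begin{proof}
We may assume that $\cD$ is closed under finite unions. Fix a point $o\in B$, an enumeration of $G$, and a set-theoretic section $\sigma:Q\to G$ with $\sigma(1)=1$. Write $\bar g$ for the image of $g$ in $Q$.

\medskip\noindent{\it Step 1. Caps and labels.}
Choose finite sets $E_2\subset E_3\subset\cdots$ with union $Q$, such that $E_j$ contains $1$ and every $e$ with $eC_{j-1}\cap C_j\ne\emptyset$. Put
$$D_1=C_1,\qquad D_j=C_j\cup\bigcup_{e\in E_j}eD_{j-1}.$$
Let $I=\{1,2,\dots\}\times Q$. For $i=(j,q)$ put $D_i=qD_j$, and call $j$ the {\it level} of $i$. By (a), a bounded set meets only finitely many $D_i$ of each level. In particular,
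$$F_j=\{q\in Q\mid qD_j\text{ meets the ball of radius $j$ about $o$}\}$$
is finite. Choose finitely generated subgroups $N_0\subset N_1\subset\cdots$ of $N$ so that $N_j$ contains
\begin{itemize}
\item[(i)] $\sigma(e)N_{j-1}\sigma(e)^{-1}$ for $e\in E_j$;
\item[(ii)] $\sigma(q)^{-1}\sigma(qe)\sigma(e)^{-1}$ for $q\in F_j$ and $e\in E_j$;
\item[(iii)] $\sigma(q)^{-1}g\,\sigma(\bar g^{-1}q)$ for $q\in F_j$ and $g$ among the first $j$ elements of $G$.
\end{itemize}
For $j=1$ only (iii) applies. By (b), each $N_j$ acts properly on $B$. Every $G$-conjugate of $N_0$ also satisfies (b), so the subgroups in (i) have finite index in $N_j$.

For $i=(j,q)$, let $Y_i=\{gN_j\mid\bar g=q\}$ and $y_i^0=\sigma(q)N_j$. Form the space $\tX$. The group $G$ acts on indices and on labels by left multiplication. Define $g(x,y)=(gx,y')$, where $y'_{gi}=gy_i$. By (iii), $y'$ again has almost all of its labels equal to the base labels. The definition of the metric does not refer to base labels, so the action is isometric.

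\medskip\noindent{\it Step 2. A convex subspace.}
For $e\in E_j$ and $q\in Q$, draw an {\it arrow} from $i=(j-1,qe)$ to $i'=(j,q)$. Then $D_i\subset D_{i'}$. By (i), the map
$$\mu:Y_i\to Y_{i'},\qquad \mu(gN_{j-1})=g\sigma(e)^{-1}N_j,$$
is well defined, and its fibers are finite. Let $X\subset\tX$ consist of the points $(x,y)$ such that $\mu(y_i)=y_{i'}$ for every arrow $i\to i'$ with $x\in D_i$.

The set $X$ is $G$-invariant, and by (ii) it contains $(o,y^0)$. The points which violate the condition for a given arrow form an open and closed subset of $\pi^{-1}(D_i)$. By Lemma \ref{sheets}, $X$ is an intersection of closed convex sets. So it is a closed subset of $\tX$, it is CAT($-1$), and $\dim X\le\dim B$.

\medskip\noindent{\it Step 3. Compactness.}
Write $y_J$ for the label $y_{(J,1)}$. We claim that if $K\subset B$ is compact and $J$ is large enough, then for every label $a$ the set
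$$X(K,J,a)=\{(x,y)\in X\mid x\in K,\ y_J=a\}$$
is compact.

Choose $m$ with $K\subset C_m$. Call an index $i$ {\it low} if its level is at most $m$ and $D_i$ meets $K$. There are finitely many low indices. Suppose $x\in K\cap qD_j$ with $j>m$. Then $x\in qeD_{j-1}$ for some $e\in E_j$. This is clear unless $x\in qC_j$, and in that case $e=q^{-1}$ works, because $x\in C_{j-1}$. Repeating this, we see that every label of a point of $X$ over $x\in K$ is determined, through a chain of arrows, by a low label defined at $x$. The chain can be chosen to depend only on $x$ and the index.

Take $J>m$ so large that $q\in E_J$ for every low index $(j,q)$. Then there is a chain of arrows
$$(j,q)\to(j+1,q)\to\dots\to(J-1,q)\to(J,1).$$
The maps $\mu$ have finite fibers, so each low label takes only finitely many values on $X(K,J,a)$.

Now let $p_k=(x_k,y^k)$ be a sequence in $X(K,J,a)$. After passing to a subsequence, $x_k\to x$, and neither the set of low labels defined at $x_k$ nor their values depend on $k$. A low label defined at $x$ is defined at every $x_k$, as the caps are open. By the chains above, {\it every} label defined at $x$ is defined at every $x_k$, with a value independent of $k$. These values give a point $p\in X(K,J,a)$ over $x$ with $\Delta(p_k,p)=\emptyset$. Hence $d(p_k,p)=d(x_k,x)\to0$, and the claim follows.

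\medskip\noindent{\it Step 4. Properness.}
Let $p=(x,y)\in X$ and $r>0$. If $J$ is large, $D_J$ contains the ball of radius $2r+1$ about $x$. Then $y_J$ is constant on the closed $2r$-ball about $p$. By Step 3 this ball is compact, so $X$ is proper.

By (a), the elements $g$ with $d(p,gp)\le r$ have only finitely many images in $Q$. If $g,g'$ are two of them with the same image, then $u=g^{-1}g'\in N$ moves $p$ by at most $2r$. As $u$ fixes the index $(J,1)$, it fixes the coset $y_J$. So $u$ lies in the stabilizer of that coset, a conjugate of $N_J$, and this group acts properly on $B$. Since $d(x,ux)\le 2r$, there are only finitely many such $u$. Thus $G$ acts properly on $X$.

\medskip\noindent{\it Step 5. Caps in $X$.}
Consider all sets
$$W(D,i,a)=\{(x,y)\in X\mid x\in D,\ y_i=a\},\qquad D\in\cD,\ D\subset D_i,\ a\in Y_i .$$
They form a $G$-invariant family. Forgetting labels preserves $X$, so Lemma \ref{sheets}(2) gives a $1$-Lipschitz retraction $r_W$ of $X$ onto the complement of each such set $W$. If $r_W(x,y)\in W(D',i',a')$, then $x\in D'$ and $y_{i'}=a'$. So this family is a system of caps.

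Suppose $B_1\subset B_2\subset\cdots$ are bounded members of $\cD$ with union $B$. For a rapidly increasing sequence $J_k$, the sets $W(B_k,(J_k,1),N_{J_k})$ are bounded by Step 3. They increase, because the arrow $(j,1)\to(j+1,1)$ sends $N_j$ to $N_{j+1}$. Their union is $X$, because every point has $y_J=N_J$ for all large $J$.
\end{proof}

\section{Cusps}\label{cusps}

\subsection{Cusp metrics}
Let a Lie group $\Gamma$, possibly with countably many components, act smoothly, properly and cocompactly on a manifold $M$. By a {\it cusp metric} for this action we mean a $\Gamma$-invariant Riemannian metric $dt^2+g_t$ on $M\times[0,\infty)$ such that the sectional curvature is at most $-\kappa$ for some $\kappa>0$, and $\partial_tg_t$ is negative definite. We have $\Hess t=\frac12\partial_tg_t$, so $t$ is concave along geodesics. For a Hadamard manifold $Z$, the warped product $dt^2+e^{-2t}g_Z$ is a cusp metric.

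Shrinking the fibers of a bundle to obtain negative curvature is a method used in \cite{BeK,Ph,Be}. We do not need a lower curvature bound, and this allows a general statement. The construction of the action in the next lemma is the Seifert construction of Conner and Raymond; see \cite{LR}.

\begin{lem}\label{bundle}
Let $V\cong\R^r$ be a closed normal subgroup of a Lie group $\Gamma$. Suppose that $\Gamma/V$ acts smoothly, properly and cocompactly on $M'$, with a cusp metric. Then $\Gamma$ acts smoothly, properly and cocompactly on $M=V\times M'$, with a cusp metric. The projection to $M'$ is equivariant, and $V$ acts by translations of the first factor.
\end{lem}

\begin{proof}
Choose a smooth section $\sigma$ of $\Gamma\to\Gamma/V$, and a left Haar measure $ds$ on $\Gamma/V$. Choose a smooth compactly supported function $\beta\ge0$ on $M'$ with $\int\beta(s^{-1}x)\,ds=1$ for all $x$. The function $c(\gamma,s)=\gamma\sigma(s)\sigma(\bar\gamma s)^{-1}$ has values in $V$, and $c(\gamma\gamma',s)=\gamma c(\gamma',s)\gamma^{-1}+c(\gamma,\bar\gamma's)$. It follows that
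$$\gamma(v,x)=\Bigl(\gamma v\gamma^{-1}+\int\beta(s^{-1}x)\,c(\gamma,s)\,ds,\ \bar\gamma x\Bigr)$$
is an action. The subgroup $V$ acts by translations, so the action is proper and cocompact.

Fix a $\Gamma$-invariant Riemannian metric on $M$. Let $k$ be the quadratic form which agrees with it on the vectors tangent to the fibers, and vanishes on their orthogonal complement. Let $g'$ be the cusp metric on $B'=M'\times[0,\infty)$, with curvature at most $-\kappa$. On $M\times[0,\infty)$ put
$$g=g'+e^{-2\varphi(t)}k,\qquad \varphi\ge0,\quad\lambda=\varphi'\ge1 .$$
This metric is invariant, and $\partial_tg_t$ is negative definite. We will choose $\varphi$ to make the curvature at most $-\kappa/2$. Below, $L=L(t)\ge1$ and $\eta=\eta(t)>0$ are smooth functions which do not depend on $\varphi$. They exist by cocompactness, and $L$ may be enlarged finitely many times.

Fix a point $b\in B'$ of height $t_0$, and put $\epsilon=e^{-\varphi(t_0)}$. Choose a local trivialization in which the connection form is $dv+a$, where $a$ vanishes at $b$. After rescaling the coordinate $v\in V$ by $\epsilon$, the metric is
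$$g'+\mathsf h(dv+\epsilon a,dv+\epsilon a),\qquad \mathsf h=e^{-2(\varphi-\varphi(t_0))}k .$$
Here $\mathsf h$ is a function on $B'$ with values in the inner products on $V$. Its first derivatives at $b$ are $O(L\lambda)$. The terms containing $a$ vanish at $b$, their first derivatives are $O(L\epsilon)$, and their second derivatives are $O(L\lambda\epsilon)$. So omitting $a$ changes the curvature tensor over $b$ by $O(L\lambda\epsilon)$.

For the metric $g'+\mathsf h(dv,dv)$, put $S=\frac12\mathsf h^{-1}d\mathsf h$, a $1$-form on $B'$ with values in $\mathrm{End}(V)$. Let $X,Y$ be tangent to $B'$, let $e_\alpha$ be an orthonormal basis of $T_bB'$, and let $u,v,w,z\in V$. Then $\nabla_Xv=\nabla_vX=S_Xv$. The slices $\{v\}\times B'$ are totally geodesic, and the curvature components with an odd number of arguments in $V$ vanish. The remaining components are
\begin{align*}
R(v,X)Y&=-\bigl((\nabla_XS)_Y+S_XS_Y\bigr)v,\qquad R(X,Y)v=-[S_X,S_Y]v,\\
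\langle R(u,v)w,z\rangle&=-\sum_\alpha\bigl(\langle S_{e_\alpha}u,z\rangle\langle S_{e_\alpha}v,w\rangle-\langle S_{e_\alpha}u,w\rangle\langle S_{e_\alpha}v,z\rangle\bigr).
\end{align*}
We have $S=S^0-\lambda\,dt\cdot\mathrm{Id}$, where $S^0=\frac12k^{-1}dk$ is independent of $\varphi$ and vanishes on $\partial_t$. Hence $[S_X,S_Y]=O(L)$, and the components with all arguments in $V$ differ by $O(L)$ from those of constant curvature $-\lambda^2$. Moreover, for unit vectors,
\begin{align*}
\langle R(v,X)Y,w\rangle={}&-\bigl((\lambda^2-\lambda')\,dt(X)dt(Y)-\lambda\Hess t(X,Y)\bigr)\langle v,w\rangle\\
&+\lambda\,dt(X)\langle S^0_Yv,w\rangle+\lambda\,dt(Y)\langle S^0_Xv,w\rangle+O(L).
\end{align*}
Recall that $-\Hess t\ge\eta$ on unit vectors tangent to $M'$, and that $\Hess t(\partial_t,\cdot)=0$.

Write a decomposable unit $2$-vector as $\omega_0+\omega_1+\omega_2+\omega_3$, with components in $\Lambda^2TB'$, $V\wedge TM'$, $V\wedge\partial_t$ and $\Lambda^2V$. The component $\omega_0$ is decomposable, being a projection of a decomposable vector. So the sectional curvature of $g$ on this plane is at most
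\begin{align*}
&-\kappa|\omega_0|^2-\eta\lambda|\omega_1|^2-(\lambda^2-\lambda')|\omega_2|^2-\lambda^2|\omega_3|^2+L\lambda|\omega_1||\omega_2|\\
&\qquad+L\bigl(|\omega_0||\omega_3|+|\omega_1|^2+|\omega_2|^2+|\omega_3|^2\bigr)+L\lambda e^{-\varphi}.
\end{align*}
Now use
$$L\lambda|\omega_1||\omega_2|\le L^2|\omega_1|^2+\tfrac14\lambda^2|\omega_2|^2,\qquad
L|\omega_0||\omega_3|\le\tfrac14\kappa|\omega_0|^2+\kappa^{-1}L^2|\omega_3|^2 .$$
We find a continuous function $f(t)\ge1$ such that the curvature is at most $-\frac34\kappa+L\lambda e^{-\varphi}$ whenever $\lambda\ge f$ and $\lambda'\le\frac12\lambda^2$. We may also assume $f\ge2L'/L$.

Such a $\lambda$ exists: take for $1/\lambda$ a smooth positive function which lies below $1/f$ and has slope at least $-1/2$. Then
$$\bigl(\log(L\lambda e^{-\varphi})\bigr)'=L'/L+\lambda'/\lambda-\lambda\le0 .$$
So a large choice of $\varphi(0)$ gives $L\lambda e^{-\varphi}\le\kappa/4$ for all $t$.
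\end{proof}

\subsection{Caps in a cusp}
Suppose that $M$ is simply connected and has a cusp metric for an action of $\Gamma$. Put $B=M\times[1,\infty)$. By cocompactness $B$ is complete, and it is locally convex in the cusp because $t$ is concave. By the Cartan--Hadamard theorem \cite[II.1A.6, II.4.1]{BH}, $B$ is a proper CAT($-\kappa$) space, and its geodesics are Riemannian geodesics.

Call a tangent vector $v$ {\it rising} if $dt(v)\ge|v|/\sqrt2$. Call a smooth curve rising if its velocity is always rising. Let $\cD$ consist of the open sets $D\subset B$ such that $B\setminus D$ is non-empty and convex, and every rising curve which starts in $B\setminus D$ stays there.

\begin{lem}\label{caps}
\begin{enumerate}
\item $\cD$ is a $\Gamma$-invariant system of caps.
\item Let $\rho\ge0$ be a smooth function on $M$ with bounded gradient and Hessian for $g_0$, and let $a>1$. Then $\{t<a-\epsilon\rho\}$ belongs to $\cD$ for all small $\epsilon>0$.
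\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r_D$ be the nearest point projection to $B\setminus D$. For $x\in D$, let $v$ be the terminal velocity of the geodesic from $x$ to $r_Dx$. We can move from $r_Dx$ in any direction $w$ in the interior of the rising cone without leaving $B\setminus D$. So $\langle v,w\rangle\ge0$ by the first variation formula. The rising cone has half-angle $\pi/4$, so it is its own dual, and $v$ is rising. Since $t$ is concave, the whole geodesic is rising. Thus $x\notin D'$ implies $r_Dx\notin D'$ for every $D'\in\cD$.

(2) Put $F=a-\epsilon\rho-t$. The set $\{F\ge0\}$ lies in the slab $\{t\le a\}$. On this slab, cocompactness gives constants $L,\eta>0$ such that the gradient and Hessian of $\rho$ are bounded by $L$, and $-\Hess t(v,v)\ge\eta(|v|^2-dt(v)^2)$.

If $\epsilon L<1/\sqrt2$, then $F$ decreases along rising curves in the slab. So such curves cannot enter $\{F>0\}$. If $v$ is a unit vector in the slab with $dF(v)=0$, then $|dt(v)|\le\epsilon L$, and
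$$\Hess F(v,v)\ge\eta(1-\epsilon^2L^2)-\epsilon L,$$
which is positive for small $\epsilon$. So $F$ has no positive interior maximum along a geodesic, and $\{F\le0\}$ is convex. It is non-empty since it contains $\{t\ge a\}$.
\end{proof}

\begin{prop}\label{base}
Assume $(*)$, and let $T\subset N\subset H\subset A$ be as in Theorem \ref{HL}. Then $G/T$ acts on a proper $\mathrm{CAT}(-1)$ space $B$ of dimension $d+h+1$ with an invariant exhaustive system of caps, in such a way that the normal subgroup $N/T$ satisfies {\rm(a)} and {\rm(b)} of Proposition \ref{resolve}.
\end{prop}

\begin{proof}
The subgroups $T,N,H$ are normal in $G$. Replace $G$ by $G/T$, so that $N$ is torsion-free and nilpotent. The group $G/H$ acts properly and cocompactly on $Z$, with a cusp metric.

Let $V=(H/N)\otimes\R$, and let $\Gamma_0$ be the quotient of $V\rtimes(G/N)$ obtained by identifying the two copies of $H/N$. It contains $G/N$ as a discrete cocompact subgroup, and $\Gamma_0/V=G/H$. By Lemma \ref{bundle}, $G/N$ acts properly and cocompactly on $M'=V\times Z$, with a cusp metric.

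Let $U$ be the real Malcev completion of $N$. This is a simply connected nilpotent Lie group whose dimension is the Hirsch length of $N$. Automorphisms of $N$ extend uniquely to $U$, and finitely generated subgroups of $N$ are discrete in $U$. Put
$$\Gamma=(U\rtimes G)/\{(u^{-1},u)\mid u\in N\}.$$
This Lie group contains $G$, its identity component is $U$, and $\Gamma/U=G/N$. Apply Lemma \ref{bundle} to the successive factors of the lower central series of $U$. We obtain a proper cocompact action of $\Gamma$, with a cusp metric, on a manifold $M$ diffeomorphic to $\R^{d+h}$, and an equivariant submersion $M\to M'$. Let $B=M\times[1,\infty)$, with the system $\cD$ of Lemma \ref{caps}.

For (b), take a finitely generated subgroup $N_0\subset N$ with the same Hirsch length as $N$. It is discrete in $\Gamma$, so it acts properly on $B$. A finitely generated subgroup of $N$ containing $N_0$ is nilpotent with the same Hirsch length, so it contains $N_0$ with finite index.

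A Riemannian manifold with a proper cocompact group of isometries has a smooth proper function $\rho\ge0$ with bounded gradient and Hessian. One can take $\rho(x)=\int d(o,\gamma o)\beta(\gamma^{-1}x)\,d\gamma$, with $\beta$ as in Lemma \ref{bundle}. Take such a function on $M'$ and pull it back to $M$. Its derivatives remain bounded, by equivariance and cocompactness. For a suitable decreasing sequence $\epsilon_j>0$, the sets
$$C_j=\{t<j+1-\epsilon_j\rho\}$$
belong to $\cD$ by Lemma \ref{caps}. They are $N$-invariant, they increase to $B$, and their images in $M'$ are bounded. Since $G/N$ acts properly on $M'$, this proves (a). Using instead a proper function $\rho$ on $M$ itself, we get bounded sets, so $\cD$ is exhaustive. Finally, rescale $B$ to make it CAT($-1$).
\end{proof}

\section{Applications}\label{app}

\subsection{Elementary amenable groups and their extensions}

\begin{thm}\label{ext}
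Assume $(*)$. Then $G$ acts properly on a proper $\mathrm{CAT}(-1)$ space of dimension at most $d+h+1$. The CAT(0) dimension of $G$ is $d+h$ if $A$ is Euclidean in $G$, and is $d+h+1$ otherwise.
\end{thm}

\begin{proof}
By Propositions \ref{base} and \ref{resolve}, the group $G/T$ acts properly on a proper CAT($-1$) space $X_1$ of dimension at most $d+h+1$, with an invariant exhaustive system of caps.

Now apply Proposition \ref{resolve} a second time, to the action of $G$ on $X_1$ and the normal subgroup $T$. Condition (a) holds for an exhaustion by bounded caps, because $G/T$ acts properly. Condition (b) holds with $N_0=1$, because $T$ is locally finite. This gives the required action of $G$.

By Lemma \ref{hd} and Theorem \ref{rigid}, $\cdim G\ge d+h$, and equality forces $A$ to be Euclidean in $G$. Conversely, if $A$ is Euclidean in $G$, then $G$ acts properly on $\E^h\times Z$.
\end{proof}

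\begin{proof}[Proof of Theorem \ref{main}]
For $h<\infty$, apply Theorem \ref{ext} with $A=G$ and $Z$ a point. The group $G$ is Euclidean in itself exactly when it is virtually $\Z^h$. For $h=\infty$, the rational homological dimension is infinite, and the first assertion of Theorem \ref{rigid} applies.
\end{proof}

\subsection{Solvable groups}

\begin{cor}\label{solv}
Let $G$ be a torsion-free elementary amenable group of finite Hirsch length $h$ which is not virtually abelian.
\begin{enumerate}
\item If $G$ is of type FP, then $\cdim G=\cd G+1$.
\item If $G$ is not of type FP, then $G$ acts properly on a proper $\mathrm{CAT}(-1)$ space of dimension $\cd G$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{HL}, $G$ is countable and virtually solvable. By Kropholler's theorem \cite{Kr}, $\cd G=h$ if $G$ is of type FP, and $\cd G=h+1$ otherwise. Now apply Theorem \ref{main}.
\end{proof}

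Let $G=\Z[\frac16]\rtimes\Z$, where the generator of $\Z$ acts by multiplication by $2/3$. This group is metabelian and has two generators. It has $h=2$, and $\cd G=3$ by \cite{Gi}. So it acts properly on a proper CAT($-1$) space of dimension $3=\cd G$. This answers Question \ref{q} in the negative. By Theorem \ref{rigid}, the answer becomes positive for all amenable groups if $\cd G$ is replaced by the homological dimension over $\Q$.

For $|m|\ge2$, the group $BS(1,m)$ has geometric dimension $2$ and CAT(0) dimension $3$. The fundamental group of a torus bundle over the circle with Anosov monodromy has geometric dimension $3$ and CAT(0) dimension $4$. So Questions 5.4 and 5.6 of \cite{FSY} have negative answers. These groups also solve Problem 1.1 there, which asks for a torsion-free group whose CAT(0) dimension is finite and exceeds its geometric dimension.

\subsection{Heisenberg groups and complex hyperbolic manifolds}
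The discrete Heisenberg group of Hirsch length $2n+1$ has CAT(0) dimension $2n+2$. This answers \cite[Question 5.1]{FSY}. The fundamental group of a non-compact complete complex hyperbolic manifold of finite volume and complex dimension $n\ge2$ contains a nilpotent group of Hirsch length $2n-1$ which is not virtually abelian. So its CAT(0) dimension is $2n$. In the quaternionic case the same argument gives $4n$. These values were obtained in \cite{FSY} for proper spaces.

\subsection{Artin groups and Bridson's group}
Let $G$ be an Artin group $A(m,n,2)$ with $m,n\ge3$ odd, as in \cite{BC}, or the group of \cite{Br}. Suppose that $G$ acts properly on a complete CAT(0) space of dimension $2$. The arguments of those papers give a parabolic element in a subgroup isomorphic to $\Z^2$; see the proofs of \cite[Theorems 5.6 and 5.8]{FSY}. This contradicts Theorem \ref{rigid} for that subgroup. So no such action exists, which answers \cite[Questions 5.2 and 5.3]{FSY}.

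\subsection{Products and wreath products}
The CAT(0) dimension is not additive. By Theorem \ref{main}, a product of $k$ copies of the $3$-dimensional Heisenberg group has CAT(0) dimension $3k+1$, although each factor has CAT(0) dimension $4$. We do not determine the dimension of the squares of the groups in the previous subsection, which is discussed at the end of \cite{FSY}.

Let $F$ be a non-trivial finite group. Then $\cdim(F\wr\Z^k)=k+1$ for $k\ge1$. By Theorem \ref{ext} with $Z={\bf H}^2$, the wreath product of $F$ with a closed hyperbolic surface group has CAT(0) dimension $3$. So its subgroup $F\wr F_2$ acts properly on a proper CAT($-1$) space of dimension $3$. By a theorem of Genevois \cite[Proposition 4.2]{Ge}, this subgroup has no proper action on a finite-dimensional CAT(0) cube complex.

Smoothness of $Z$ was used both for the cusp metric and for the caps. This suggests a question.

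\begin{question}
Let $A$ be an elementary amenable normal subgroup of finite Hirsch length in a countable group $G$. Suppose that $G/A$ acts properly and cocompactly on a proper CAT(0) space of finite dimension. Is $\cdim G$ finite?
\end{question}

\end{document}
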